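\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\LT}{\operatorname{LT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem*{avgthm}{Theorem~\ref{thm:avg}}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}

\title{Longest Common Subsequences in Very Large Sets of Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among any three permutations on $[n]$, some two have a common subsequence
of length $n^{1/3}$. Beame, Blais, and Huynh-Ngoc proved that this order
of magnitude is correct for any fixed number of permutations, and Bukh and
Zhou extended their result to $n^{1/3}$ permutations. For $\sqrt n$ or more
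permutations, no upper bound below the order $\sqrt n$ was known.

We construct $\exp(n^c)$ permutations on $[n]$, no two of which have a
common subsequence longer than $n^{1/3}(\ln n)^{C}$, where $c,C>0$ are
absolute constants. This is optimal up to the logarithmic factor, and it
determines the exponent in the twin word problem for large alphabets. We
also disprove a conjecture of Bukh and Zhou: the least expected length of
the longest common subsequence of two i.i.d.\ permutations is
$\Theta(n^{1/3})$.
\end{abstract}

\section{Introduction}

View a permutation on $[n]$ as a sequence, and write $\LCS(\pi,\pi')$ for
the length of the longest common subsequence of two sequences $\pi,\pi'$.
We ask how small this length can be for all pairs in a large family.

\begin{defn}
Let $f_k(n)$ be the minimum of $\max_{i\ne j}\LCS(\pi_i,\pi_j)$ over all
permutations $\pi_1,\ldots,\pi_k$ on $[n]$.
\end{defn}

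This function is nondecreasing in $k$ and in $n$. Beame and
Huynh-Ngoc~\cite{BH} proved that
\begin{equation}\label{eq:lower}
f_k(n)\ge n^{1/3}\qquad\text{for }k\ge3 .
\end{equation}
Beame, Blais, and Huynh-Ngoc~\cite{BBH} gave an algebraic construction with
$f_k(n)\le32(kn)^{1/3}$ for $3\le k\le\sqrt n$. They also observed that
$f_k(n)\ge m$ if $m\le n$ and $m!<k$, and that random permutations give
\begin{equation}\label{eq:random}
f_k(n)<2e\sqrt n\qquad\text{for }k<e^{e\sqrt n}.
\end{equation}
The best later bound we know of is due to Bukh and Zhou~\cite{BZ}, who
refined the algebraic construction to obtain
\[
f_k(n)\le(4+o(1))\max\{n^{1/3},k\}\qquad\text{for }3\le k\le\sqrt n .
\]
They conjectured that two independent samples from any distribution on
permutations have expected $\LCS$ at least $\sqrt n$. This would make their
bound tight up to a constant, and would make (\ref{eq:random}) tight for
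$k\ge2\sqrt n$. Houdr\'e and Xu~\cite{HX} proved the lower bound $n^{1/3}$
for the expectation, and Kammoun~\cite{Kam} proved the conjecture for
conjugation-invariant distributions and large $n$.

\subsection{Our results}

Our first result refutes the conjecture and shows that the bound of
Houdr\'e and Xu has the right order.

\begin{theorem}\label{thm:avg}
For every $n$ there is a distribution on the permutations on $[n]$ whose
independent samples $\pi,\pi'$ satisfy
$\mathbb E\,\LCS(\pi,\pi')\le16n^{1/3}$.
\end{theorem}

A bound on the average says little about the worst pair in a large family.
Our main result controls every pair.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that, for all large $n$ and all
$3\le k\le\exp(n^c)$,
\[
f_k(n)\le n^{1/3}(\ln n)^C .
\]
\end{theorem}

By (\ref{eq:lower}), this determines $f_k(n)$ up to a polylogarithmic factor
in the stated range. Such an estimate was previously known only for $k$ up
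to about $n^{1/3}$. The conclusion fails for $c>1/3$, by the bound
$f_k(n)\ge m$ above. For larger families we deduce a bound in which the
factor $k$ of~\cite{BBH} becomes $\ln k$.

\begin{theorem}\label{thm:large}
For every $\epsilon>0$, all large $n$, and all $3\le k\le e^{\sqrt n}$,
\[
f_k(n)\le n^{\epsilon}(n\ln k)^{1/3}.
\]
\end{theorem}

In particular, $f_k(n)\le n^{1/2-\Omega(1)}$ if and only if
$\ln k\le n^{1/2-\Omega(1)}$. Theorem~\ref{thm:large} is proved in the
Appendix.

Two questions remain open. We do not know whether the logarithmic factor in
Theorem~\ref{thm:main} can be removed; for $k\le n^{1/3}$ the bound
of~\cite{BZ} has no such factor. We also do not determine the exponent of
$f_k(n)$ when $\ln k$ lies between $n^c$ and $n^{1/2}$.

\subsection{Motivation and other related work}

\paragraph{Twins in words.}
Let $\LT(q,n)$ be the largest $m$ such that every word of length $n$ over
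$q$ letters has two disjoint equal subsequences of length $m$. Take $q$
large and $n$ large in terms of $q$. Axenovich, Person, and
Puzynina~\cite{APP} proved $\LT(q,n)=O(q^{-1/2}n)$, and Bukh and
Zhou~\cite{BZ} proved $\LT(q,n)=\Omega(q^{-2/3}n)$. The lemma used to prove
Theorem~8 of~\cite{BZ} states that
\[
\LT(q,qm)\le(2m-1)f_K(q)+q\,\LT(K,m).
\]
With $K=q^2$, the bound of~\cite{APP} makes the last term $O(m)$.
Theorem~\ref{thm:main} therefore gives
\[
\LT(q,n)=O\big(q^{-2/3}(\ln q)^C\,n\big),
\]
so the exponent $2/3$ is correct.

\paragraph{Error-correcting codes.}
The Ulam distance between $\pi$ and $\pi'$ is $n-\LCS(\pi,\pi')$. Codes in
this metric are studied in~\cite{FSM,GHK}, and Afek et al.~\cite{ABF} give
explicit codes of polynomial size with distance $n-O(\sqrt n)$.
Theorem~\ref{thm:main} gives codes of size $\exp(n^c)$ with distance
$n-n^{1/3+o(1)}$.

\section{Proof of Theorem~\ref{thm:avg}}

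All our permutations sort a set lexicographically by a list of integer
\emph{keys}, with the first key most significant. Suppose that $\pi$ uses
keys $K_1,K_2,\ldots$ and $\pi'$ uses keys $K_1',K_2',\ldots$. Split a
common subsequence according to the value of $(K_1,K_1')$, split each
\emph{part} according to $(K_2,K_2')$, and continue until only single
elements remain. The length of the subsequence is at most the product, over
all steps, of the largest number of new parts into which one part splits.
Along a part, the next two keys are both nondecreasing. Hence the number of
new parts is at most
\begin{itemize}
\item[(a)] $2q$, if each of the two keys takes at most $q$ values;
\item[(b)] $2$, if the keys lie in $\{0,\ldots,q-1\}$ and their sum is
constant modulo $q$;
\item[(c)] $\LCS(\tau,\tau')$, if the keys of each element are the positions
of one letter in permutations $\tau$ and $\tau'$.
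\end{itemize}
For (b), note that the sum has at most two integer values and increases
whenever the pair changes. Residues used as keys are always represented by
their least nonnegative values.

For a polynomial $F(w)=xw^2+yw+z$ over a commutative ring, let
$\dot F(w)=2xw+y$. We will repeatedly use the identities
\begin{align}
(w-w')\big(\dot F(w)+\dot F(w')\big)&=2\big(F(w)-F(w')\big),\label{eq:sum}\\
\dot F(w)-\dot F(w')&=2x(w-w').\label{eq:diff}
\end{align}
Sorting quadratics by value and then by derivative is the idea behind the
constructions of~\cite{BBH} and~\cite{BZ}. The new observation in this
section is that the first and third keys may be shuffled freely.

\begin{avgthm}[Restated]
For every $n$ there is a distribution on the permutations on $[n]$ whose
independent samples satisfy $\mathbb E\,\LCS(\pi,\pi')\le16n^{1/3}$.
\end{avgthm}

\begin{proof}
We may assume $n\ge8$. Choose an odd prime $p$ with
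$n^{1/3}\le p\le2n^{1/3}$, and identify $[n]$ with a set of polynomials
$xw^2+yw+z$ over $\F_p$. Choose $w\in\F_p$ and permutations $\tau,\rho$ of
$\F_p$ uniformly and independently. Let $\pi$ sort the polynomials by the
position of $F(w)$ in $\tau$, then by $\dot F(w)$, and then by the position
of $x$ in $\rho$. Let $w',\tau',\rho'$ be the choices for $\pi'$.

Suppose $w\ne w'$. The first keys give at most $2p$ parts. On each part,
$\dot F(w)+\dot F(w')$ is constant by (\ref{eq:sum}), so the second keys
give at most two parts. By (\ref{eq:diff}), the keys used so far determine
$x$, and hence $F$. Thus $\LCS(\pi,\pi')\le4p$.

If $w=w'$, then
$\LCS(\pi,\pi')\le\LCS(\tau,\tau')\cdot p\cdot\LCS(\rho,\rho')$. Two
independent uniform permutations of $p$ letters have expected $\LCS$ at most
$2\sqrt p$~\cite{Pil}, so this product has expectation at most $4p^2$. The
case $w=w'$ has probability $1/p$. Therefore
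$\mathbb E\,\LCS(\pi,\pi')\le8p\le16n^{1/3}$.
\end{proof}

\section{Main result}

\begin{mainthm}[Restated]
There are constants $c,C>0$ such that $f_k(n)\le n^{1/3}(\ln n)^C$ for all
large $n$ and all $3\le k\le\exp(n^c)$.
\end{mainthm}

The preceding construction has only $p$ evaluation points $w$, and two
permutations with the same $w$ have a long common subsequence. To obtain
more choices, we work modulo a power of $3$ and let the evaluation point of
$F$ depend on the derivative of $F$ at that point. Two permutations then
use nearly the same point only on a small set of polynomials. On that set we
control common subsequences with smaller families of permutations. Some of
these carry colors.

\begin{defn}
A \emph{colored permutation of order $q$} is a pair $(\rho,\psi)$, where
$\rho$ is a permutation of a fixed set $X$ of size $q^2$ and
$\psi:X\to\Z_q$. The \emph{overlap} of $(\rho,\psi)$ and $(\rho',\psi')$ is
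the greatest length of a common subsequence of $\rho$ and $\rho'$ on which
$\psi-\psi'$ is constant. Let $g_k(q)$ be the least $g$ for which there are
$k$ colored permutations of order $q$ with pairwise overlaps at most $g$.
\end{defn}

Call $\gamma$ an \emph{exponent for $f$} if, for some $\delta>0$, we have
$f_k(n)\le n^\gamma$ for all large $n$ and all $k\le\exp(n^\delta)$. Define
an \emph{exponent for $g$} in the same way. The proof has two ingredients,
one for each direction between $f$ and $g$.

\begin{lemma}\label{lem:color}
\textup{(i)} If $\gamma$ is an exponent for $f$, then every
$\lambda>\gamma$ is an exponent for $g$.

\textup{(ii)} If every $\gamma>1/3$ is an exponent for $f$, then every
$\lambda>2/7$ is an exponent for $g$.
\end{lemma}

\begin{proposition}\label{prop:step}
Let $\gamma,\lambda\in(0,1)$ be exponents for $f$ and $g$, respectively. Put
$\eta=2\gamma+\lambda-1$, and let $\epsilon>0$. There are $c,C>0$ such that,
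for all large $n$ and all $k\le\exp(n^c)$,
\[
f_k(n)\le n^{1/3}(\ln n)^C\max\{1,n^{(\eta+\epsilon)/6}\}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma^*$ be the infimum of the exponents for $f$. By (\ref{eq:lower})
and (\ref{eq:random}), $1/3\le\gamma^*\le1/2$. Lemma~\ref{lem:color}(i) and
Proposition~\ref{prop:step} give
\[
\gamma^*\le\frac13+\frac{3\gamma^*-1}{6},
\]
so $\gamma^*=1/3$. Since $2/3+2/7-1<0$, Lemma~\ref{lem:color}(ii) now lets
us fix $\gamma,\lambda,\epsilon$ with $\eta+\epsilon<0$. One more
application of Proposition~\ref{prop:step} proves the theorem.
\end{proof}

Below we use the Chernoff bound in the following form. If $Y$ is binomial
and $y\ge6\,\mathbb EY$, then $\Pr[Y\ge y]\le2^{-y}$.

\subsection{Colored permutations}

\begin{proof}[Proof of Lemma~\ref{lem:color}]
Let $q$ be large, and put $T=20\ln(kq)$. If $k\le\exp(q^\delta)$, then
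$T=O(q^\delta)$, and we are free to take $\delta$ small.

(i) Take permutations $\sigma_1,\ldots,\sigma_k$ on $[q]$ attaining
$f_k(q)$. Let $\rho_i$ sort the pairs $(a,d)\in[q]^2$ by the position of $a$
in $\sigma_i$, and then by $d$. Choose all values of all $\psi_i$ uniformly
and independently. For fixed $i\ne i'$, $a$, and $\xi\in\Z_q$, the number of
$d$ with $\psi_i(a,d)-\psi_{i'}(a,d)=\xi$ is binomial with mean $1$. With
positive probability all these numbers are at most $T$. Hence
$g_k(q)\le Tf_k(q)$, which proves (i).

(ii) Choose a prime $p$ with $q^{3/7}\le p\le2q^{3/7}$, and put
$D=\lceil q^{2/7}\rceil$ and $E=\lfloor q/p\rfloor$. Then $D\le E$ and
$1\le pD/E=O(q^{1/7})$. The set $X=[p^2]\times[D]\times\F_p^2$ has at least
$q^2$ elements, so it suffices to construct the family on $X$ and restrict
it. Take families $(\sigma_i)$ on $[p^2]$ and $(\sigma_i^*)$ on $\F_p$
attaining $f_k(p^2)$ and $f_k(p)$.

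For the $i$-th member, choose $w_a,z_a\in\F_p$ for each $a\in[p^2]$, and a
function $\chi:[p^2]\times\F_p\times[D]\to\{0,\ldots,E-1\}$. All choices are
uniform and independent. For $(a,d,x,y)\in X$, define
\[
A=(xw_a^2+yw_a+z_a)\bmod p,\qquad B=(2xw_a+y)\bmod p .
\]
Give this element the color $A+p\,\chi(a,B,d)$, which lies in
$\{0,\ldots,q-1\}$. Sort $X$ by the position of $a$ in $\sigma_i$, then by
$B$, then by $d$, and then by the position of $x$ in $\sigma_i^*$.

Use primes for the data of a second member. With positive probability the
following statements hold for every two members, all $\xi\in\F_p$, and all
integers $|\zeta|<E$.
\begin{enumerate}
\item At most $T$ values of $a$ satisfy $w_a=w_a'$ and $z_a-z_a'=\xi$.
\item For all $a,B,B'$, at most $T$ values of $d$ satisfy
$\chi(a,B,d)-\chi'(a,B',d)=\zeta$.
\item For all $a$, at most $TpD/E$ pairs $(B,d)$ satisfy
$\chi(a,B,d)-\chi'(a,B,d)=\zeta$.
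\end{enumerate}
Indeed, these are at most $k^2q^4$ binomial variables, with means at most
$1$, $1$, and $pD/E$, respectively.

Consider a common subsequence on which the color difference is constant
modulo $q$. The integer color difference has at most two values, and each
allows at most two values of $(A-A',\chi-\chi')$. At the cost of a factor
$4$, we may assume that $A-A'\equiv\xi\pmod p$ and $\chi-\chi'=\zeta$
throughout. The subsequence meets at most $f_k(p^2)$ values of $a$. Fix one.

If $w_a\ne w_a'$, then $B+B'$ is constant modulo $p$ by (\ref{eq:sum}). Thus
$(B,B')$ has at most two values, and each determines $x$ and $y$ by
(\ref{eq:diff}). By statement~2, this $a$ contributes at most $2T$ elements.

If $w_a=w_a'$, then $z_a-z_a'=\xi$, so there are at most $T$ such $a$. Here
$B=B'$. By statement~3 at most $TpD/E$ pairs $(B,d)$ occur, and each
contributes at most $f_k(p)$ elements. Altogether,
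\[
g_k(q)\le8Tf_k(p^2)+4T^2\,\frac{pD}{E}\,f_k(p).
\]
For any $\gamma>1/3$ and sufficiently small $\delta$, the right side is
$O\big(q^{2\delta}(q^{6\gamma/7}+q^{(1+3\gamma)/7})\big)$. Letting
$\gamma\to1/3$ and $\delta\to0$ proves (ii).
\end{proof}

\subsection{The construction}

The rest of this section proves Proposition~\ref{prop:step}. Fix an integer
$N\ge\max\{6,18/\epsilon\}$. Let $U$ be the least power of $3$ with
$U^6\ge n$, and put $M=U^2$. We will permute the $M^3$ polynomials
$F(w)=xw^2+yw+z$ over $\Z_M$. Note that $n\le M^3<3^6n$.

Define scales $U=u_r>u_{r-1}>\cdots>u_0=1$ from the top down by
$u_{\ell-1}=u_\ell/q_\ell$, where $q_\ell$ is the least power of $3$ that is
at least $u_\ell^{1/N}$. Then $r=O(\ln\ln M)$, and
\begin{equation}\label{eq:scales}
q_1\le\cdots\le q_r,\qquad u_\ell^{1/N}\le q_\ell<3u_\ell^{1/N},\qquad
q_\ell\le q_{\ell-1}q_{\ell-2}\quad(\ell\ge3).
\end{equation}
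The last inequality is clear if $q_\ell=3$. Otherwise
$u_\ell>(q_\ell/3)^N\ge q_\ell^3$, so
$u_{\ell-1}u_{\ell-2}\ge u_\ell^2/q_\ell^3\ge u_\ell$. Thus
$q_{\ell-1}q_{\ell-2}$ is a power of $3$ that is at least $u_\ell^{1/N}$.

For $a\in\Z_M$ and $d\mid d'\mid M$, write $[a]_d$ for the least nonnegative
residue of $a$ modulo $d$. The number $a[d,d']=([a]_{d'}-[a]_d)/d$ is a
block of ternary digits of $a$, and has $d'/d$ possible values.

A \emph{design} consists of the following data for each $1\le\ell\le r$:
\begin{itemize}
\item a function $h_\ell:\{0,\ldots,u_{\ell-1}-1\}\to\{0,\ldots,q_\ell-1\}$;
\item a permutation $\tau_\ell$ of $\{0,\ldots,q_\ell^2-1\}$;
\item a colored permutation $(\rho_\ell,\psi_\ell)$ of order $q_\ell$ on the
same set.
\end{itemize}
For $t\in\Z_M$ and $0\le w<U$, define
\[
W(t)=\sum_{\ell=1}^r u_{\ell-1}\,h_\ell([t]_{u_{\ell-1}}),\qquad
H(t,w)=\sum_{\ell=1}^r u_{\ell-1}\,w[u_{\ell-1},u_\ell]\,[t]_{u_{\ell-1}} .
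\]
Both functions depend on $t$ only modulo $U$. We have $0\le W(t)<U$, and
$W(t)$ modulo $u_\ell$ depends only on $t$ modulo $u_{\ell-1}$. The function
$H$ is the same for all designs. It is a discrete version of $\int t\,dw$,
the integral that lifts a plane curve to a horizontal curve in the
Heisenberg group.

\begin{proposition}\label{prop:coord}
For each $F$ there is a unique $t\in\Z_M$ with $t=\dot F(W(t))$. If
$w=W(t)$ and $s=F(w)-H(t,w)$, then $(s,t,x)$ determines $F$.
\end{proposition}

\begin{proof}
Suppose $t-2xW(t)=\tilde t-2xW(\tilde t)$. If $t\equiv\tilde t$ modulo
$u_{\ell-1}$, then $W(t)\equiv W(\tilde t)$ modulo $u_\ell$, and hence
$t\equiv\tilde t$ modulo $u_\ell$. By induction $t\equiv\tilde t\pmod U$.
Therefore $W(t)=W(\tilde t)$ and $t=\tilde t$. So $t\mapsto t-2xW(t)$ is a
bijection of $\Z_M$, and it takes the value $y$ exactly once. Finally,
$(s,t,x)$ determines $w$, $F(w)$, $\dot F(w)$, and the leading coefficient,
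and these determine $F$.
\end{proof}

Divide $s,t,x$ into the digit blocks
\begin{align*}
s_\ell&=s[u_{\ell-1}^2,u_\ell^2],&
a_\ell&=t[u_{\ell-1},u_\ell],\\
x_\ell&=x[M/u_\ell^2,M/u_{\ell-1}^2],&
b_\ell&=t[M/u_\ell,M/u_{\ell-1}].
\end{align*}
The blocks $s_\ell,x_\ell$ have $q_\ell^2$ possible values, and
$a_\ell,b_\ell$ have $q_\ell$. The permutation $\pi$ of the design sorts the
polynomials by three groups of keys, in this order:
\begin{itemize}
\item[I.] for $\ell=r,\ldots,1$, the position of $s_\ell$ in $\tau_\ell$;
\item[II.] for $\ell=1,\ldots,r$, the block $a_\ell$;
\item[III.] for $\ell=r,\ldots,1$, first
$\hat b_\ell=(b_\ell+\psi_\ell(x_\ell))\bmod q_\ell$, and then the position
of $x_\ell$ in $\rho_\ell$.
\end{itemize}
These keys determine $(s,t,x)$, so there are no ties. The value of $s_r$
divides $\pi$ into $P=q_r^2$ intervals, which we call its \emph{pieces}.

The only property of $H$ that we need, beyond its dependence on $t$ modulo
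$U$, is the following congruence.

\begin{lemma}\label{lem:H}
Let $0\le a\le b\le\min\{a+1,r\}$. Suppose that $t_0\equiv t\pmod{u_a}$,
$w_0\equiv w\pmod{u_b}$, and $\dot F(w)=t$, where $0\le w,w_0<U$. Then
\[
F(w_0)-H(t_0,w_0)\equiv F(w)-H(t,w)\pmod{u_au_b}.
\]
\end{lemma}

\begin{proof}
The terms with $\ell\le b$ in $H(t_0,w_0)$ and $H(t,w)$ are equal. In a term
with $\ell>b$, the factor $u_{\ell-1}$ is divisible by $u_b$, and the last
factor is congruent to $t$ modulo $u_a$. Summing these terms gives
$H(t_0,w_0)-H(t,w)\equiv t(w_0-w)\pmod{u_au_b}$. On the other hand,
$F(w_0)-F(w)=t(w_0-w)+x(w_0-w)^2$, and the last term is divisible by
$u_au_b$.
\end{proof}

\subsection{Common subsequences of two pieces}

Consider two designs, and use primes for everything belonging to the second.
Let $\alpha_\ell=\LCS(\tau_\ell,\tau'_\ell)$, and let $\beta_\ell$ be the
overlap of $(\rho_\ell,\psi_\ell)$ and $(\rho'_\ell,\psi'_\ell)$. Put
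$\bar q_j=q_{\min\{j+2,r\}}$ and
\[
Z_j=\{v:0\le v<u_j,\ W(v)\equiv W'(v)\!\!\pmod{u_j}\}.
\]

\begin{lemma}\label{lem:pieces}
If $\sigma$ is a piece of $\pi$ and $\sigma'$ is a piece of $\pi'$, then
\[
\LCS(\sigma,\sigma')\le8^r\,\frac MP\sum_{j=1}^r|Z_{j-1}|\;\bar q_j^{\,13}
\prod_{\ell\le j-2}\frac{\alpha_\ell\beta_\ell}{q_\ell}.
\]
\end{lemma}

\begin{proof}
A polynomial $F$ has coordinates $s,t,w$ in the first design and $s',t',w'$
in the second. Its \emph{level} is the largest $j\in\{1,\ldots,r\}$ with
$w\equiv w'\pmod{u_{j-1}}$. If $j<r$, then $u_j\nmid w-w'$. By
(\ref{eq:diff}), $t\equiv t'\pmod{u_{j-1}}$, so $v=[t]_{u_{j-1}}$ belongs to
$Z_{j-1}$. Lemma~\ref{lem:H} with $a=b=j-1$ gives
\begin{equation}\label{eq:s}
s\equiv s'\pmod{u_{j-1}^2}.
\end{equation}
We partition a common subsequence according to $(j,v)$. Fix one class, and
split it by the keys as in Section~2.

\medskip\noindent\emph{Group I.}
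The keys with $\ell=r$ are constant on the two pieces. For $\ell\le j-2$ we
have $s_\ell=s_\ell'$ by (\ref{eq:s}), so (c) gives a factor $\alpha_\ell$.
For every other $\ell<r$, (a) gives $2q_\ell^2$. Since
$\prod_{\ell<r}q_\ell^2=M/P$, this group contributes at most
\begin{equation}\label{eq:I}
2^r\,\frac MP\prod_{\ell\le j-2}\frac{\alpha_\ell}{q_\ell^2}.
\end{equation}
From now on, $s$ and $s'$ are constant on each part.

\medskip\noindent\emph{Group II.}
For $\ell<j$, both keys are determined by $v$. For $\ell=j$, (a) gives
$2q_j$. Let $\ell>j$. On the current part, $t$ and $t'$ are constant modulo
$u_{\ell-1}$, so $w$ and $w'$ are constant modulo $u_\ell$. Let
$t_0,w_0,t_0',w_0'$ be the coordinates of one fixed element of the part. For
every $F$ in the part, Lemma~\ref{lem:H} gives
\[
F(w_0)\equiv s+H(t_0,w_0),\qquad F(w_0')\equiv s'+H(t_0',w_0')
\pmod{u_{\ell-1}u_\ell}.
\]
By (\ref{eq:sum}), $(w_0-w_0')\big(\dot F(w_0)+\dot F(w_0')\big)$ is
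therefore constant modulo $u_{\ell-1}u_\ell$. As $u_j\nmid w_0-w_0'$ and
$u_j\mid u_{\ell-1}$, the sum $\dot F(w_0)+\dot F(w_0')$ is constant modulo
$u_\ell$. This sum is congruent to $t+t'$ modulo $u_\ell$. It follows that
$a_\ell+a_\ell'$ is constant modulo $q_\ell$, and (b) gives a factor $2$.
This group contributes at most
\begin{equation}\label{eq:II}
2^r\bar q_j.
\end{equation}

\medskip\noindent\emph{Group III.}
When we reach the two keys with index $\ell$, the earlier keys have fixed
$t$ and $t'$ modulo $M/u_\ell$, and $x$ modulo $M/u_\ell^2$. Since $U$
divides $M/u_\ell$, the values $w,w',H(t,w),H(t',w')$ are constant on the
current part. Hence so are $F(w)$ and $F(w')$. There are three cases.

Suppose $\ell\ge j+3$. Then $u_j\nmid w-w'$. By (\ref{eq:diff}), $x$ is
constant modulo $M/(u_\ell u_j)$. By (\ref{eq:scales}),
$u_j\le u_{\ell-3}\le u_{\ell-1}/q_\ell$, so $u_\ell u_j\le u_{\ell-1}^2$.
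Thus $x$ is constant modulo $M/u_{\ell-1}^2$, and $x_\ell$ is constant. By
(\ref{eq:sum}), $t+t'$ is constant modulo $M/u_j$, and hence modulo
$M/u_{\ell-1}$. Consequently $b_\ell+b_\ell'$ is constant modulo $q_\ell$,
and so is $\hat b_\ell+\hat b_\ell'$. By (b), the two keys together give a
factor $2$.

Suppose $\ell\le j-2$. Then $w-w'$ is divisible by $u_{j-1}$, and
$u_{j-1}\ge u_{\ell+1}\ge u_\ell q_\ell$. So $t-t'=2x(w-w')$ is constant
modulo $(M/u_\ell^2)\,u_\ell q_\ell=M/u_{\ell-1}$. Hence $b_\ell-b_\ell'$ is
constant modulo $q_\ell$. The pair $(\hat b_\ell,\hat b_\ell')$ has at most
$2q_\ell$ values by (a), and each of them fixes
$\psi_\ell(x_\ell)-\psi'_\ell(x_\ell)$. For each, the values of $x_\ell$ form
a common subsequence of $\rho_\ell$ and $\rho'_\ell$ with constant color
difference. The two keys together give a factor $2q_\ell\beta_\ell$.

Each of the at most four remaining indices $j-1\le\ell\le j+2$ gives a
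factor at most $2q_\ell\cdot q_\ell^2$. This group therefore contributes at
most
\begin{equation}\label{eq:III}
2^r\bar q_j^{\,12}\prod_{\ell\le j-2}q_\ell\beta_\ell .
\end{equation}
Multiplying (\ref{eq:I}), (\ref{eq:II}), and (\ref{eq:III}), and summing
over $(j,v)$, proves the lemma.
\end{proof}

\subsection{Choosing the pieces}

By the hypothesis of Proposition~\ref{prop:step}, there are $\delta>0$ and
$q_*\ge1$ with the following property. For each $q\ge q_*$ we can fix
$\lfloor\exp(q^\delta)\rfloor$ permutations of $q^2$ letters with pairwise
$\LCS$ at most $q^{2\gamma}$, and equally many colored permutations of order
$q$ with pairwise overlaps at most $q^\lambda$.

Choose a \emph{random piece} as follows, with all choices uniform and
independent. Choose every value of every $h_\ell$. If $q_\ell\ge q_*$,
choose $\tau_\ell$ and $(\rho_\ell,\psi_\ell)$ from the fixed families for
$q_\ell$; otherwise fix them arbitrarily. Finally choose one of the $P$
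pieces of this design. Put $\Gamma=\max\{1,U^{\eta+\epsilon}\}$.

\begin{lemma}\label{lem:tail}
There is a constant $C_0\ge1$ such that, for every $T\ge1$ and every
possible outcome $\sigma'$ of this procedure, a random piece $\sigma$
satisfies
\[
\Pr[\LCS(\sigma,\sigma')>R(T)]\le5re^{-T},\qquad\text{where }
R(T)=(T\ln M)^{C_0}\,\frac MP\,\Gamma .
\]
\end{lemma}

\begin{proof}
Let $Y_0=1$. For $\ell\ge1$, let $Y_\ell$ count the $v\in Z_{\ell-1}$ with
$h_\ell(v)=h'_\ell(v)$, so that $|Z_\ell|=q_\ell Y_\ell$. Given
$h_1,\ldots,h_{\ell-1}$, the variable $Y_\ell$ is binomial with mean
$|Z_{\ell-1}|/q_\ell\le Y_{\ell-1}$. Applying the Chernoff bound for each
$\ell$ in turn, we get $Y_\ell\le6^\ell T$ for all $\ell$, except with
probability at most $re^{-T}$. In that case $|Z_{j-1}|\le6^rT\bar q_j$ for
all $j$.

Call $\ell$ \emph{large} if $q_\ell\ge q_*T^{1/\delta}$. For a large $\ell$,
the two designs choose the same member of one of the two families with
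probability at most $4e^{-T}$. Suppose this happens for no large $\ell$.
Then $\alpha_\ell\beta_\ell/q_\ell\le q_\ell^\eta$ for all large $\ell$. For
the other indices,
$\alpha_\ell\beta_\ell/q_\ell\le q_\ell^3\le q_\ell^{\eta+4}$, since
$\eta>-1$. These indices form an initial segment, and by (\ref{eq:scales})
the product of their $q_\ell$ is at most $(q_*T^{1/\delta})^N$. With the
convention $u_{-1}=1$, we obtain
\[
\prod_{\ell\le j-2}\frac{\alpha_\ell\beta_\ell}{q_\ell}
\le(q_*T^{1/\delta})^{4N}\,u_{j-2}^{\eta}.
\]
Let $\bar u_j=u_{\min\{j+2,r\}}$. Then
$\bar u_j/\bar q_j^{\,4}\le u_{j-2}\le\bar u_j$, and so
\[
\bar q_j^{\,14}u_{j-2}^\eta\le\bar q_j^{\,18}\bar u_j^{\,\eta}
\le3^{18}\,\bar u_j^{\,\eta+18/N}\le3^{18}\,\Gamma .
\]
Lemma~\ref{lem:pieces} now bounds $\LCS(\sigma,\sigma')$ by
$3^{18}\,r\,48^r\,T(q_*T^{1/\delta})^{4N}(M/P)\Gamma$. As $r=O(\ln\ln M)$,
this is at most $R(T)$ for a suitable constant $C_0$.
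\end{proof}

We assemble each final permutation from pieces of many independent designs.
This averages out the occasional bad pair of pieces.

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $L=\lceil4P\ln M\rceil$, and concatenate $L$ independent random pieces
$\sigma_1,\ldots,\sigma_L$. A given polynomial lies in a random piece with
probability $1/P$. Thus the concatenation contains every polynomial with
probability at least $1-M^3e^{-L/P}\ge1/2$. When it does, keeping only first
occurrences gives a permutation.

Let $\sigma'_1,\ldots,\sigma'_L$ be a second, independent sequence of
pieces. Give the \emph{cell} $(a,b)\in[L]^2$ the weight
$\LCS(\sigma_a,\sigma'_b)$. A \emph{staircase} is a set of cells that is
totally ordered coordinatewise; it has at most $2L$ cells. The $\LCS$ of the
two concatenations is at most the greatest total weight of a staircase.

Put $T_1=\ln(5rL^3)$ and $T_2=L^{1/(2C_0)}$. Call a cell \emph{bad} if its
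weight exceeds $R(T_1)$. The last cell of a staircase involves a piece that
occurs in none of its other cells. Conditioned on all other pieces, that
cell is bad with probability at most $L^{-3}$, by Lemma~\ref{lem:tail}. By
induction, a given staircase of $m$ cells is entirely bad with probability
at most $L^{-3m}$. There are at most $L^{2m}$ such staircases. Taking
$m=\lceil\sqrt L\rceil$, we see that, except with probability
$L^{-\sqrt L}$, every staircase has fewer than $\sqrt L$ bad cells. Also,
except with probability $5rL^2e^{-T_2}$, every cell has weight at most
$R(T_2)=\sqrt L\,R(1)$. Outside these two events, every staircase has weight
at most
\begin{equation}\label{eq:final}
2L\,R(T_1)+L\,R(1)=O\big(M\,\Gamma\,(\ln M)^{2C_0+1}\big).
\end{equation}
Since $L\ge P\ge M^{1/N}$, the two exceptional probabilities sum to at most
$\exp(-M^{c_1})$, for some constant $c_1>0$ and all large $M$.

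Now take $k$ independent concatenations, each conditioned on containing
every polynomial. The conditioning multiplies the failure probability for a
pair by at most $4$. If $c<c_1/3$, $k\le\exp(n^c)$, and $n$ is large, then
$4k^2\exp(-M^{c_1})<1$. So some choice makes (\ref{eq:final}) a bound for
every pair. Deleting repeated polynomials cannot lengthen a common
subsequence. Since $n\le M^3=U^6<3^6n$, the proposition follows.
\end{proof}

\appendix

\section{Upper bound on $f_k(n)$ for larger $k$}

We combine Theorem~\ref{thm:main} with (\ref{eq:random}) by the standard
device of concatenation with a Reed--Solomon code.

\begin{proposition}\label{prop:product}
Let $k\ge3$ and $\kappa=\lceil\ln k\rceil$, and let $K\ge\max\{a,3\}$ be
prime. Then
\[
f_k(ab)\le f_k(a)f_K(b)+\kappa b .
\]
\end{proposition}

\begin{proof}
Take permutations $\pi_1,\ldots,\pi_k$ of an $a$-element set
$A\subseteq\F_K$ attaining $f_k(a)$. Take permutations $\sigma_\xi$ on
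$[b]$, indexed by $\xi\in\F_K$, attaining $f_K(b)$. Since $K^\kappa\ge k$,
there are distinct polynomials $G_1,\ldots,G_k$ over $\F_K$ of degree less
than $\kappa$. Let the $i$-th permutation sort $(x,y)\in A\times[b]$ by the
position of $x$ in $\pi_i$, and then by the position of $y$ in
$\sigma_{G_i(x)}$.

A common subsequence of the $i$-th and $j$-th permutations meets at most
$f_k(a)$ values of $x$. Each $x$ with $G_i(x)\ne G_j(x)$ contributes at most
$f_K(b)$ elements. There are fewer than $\kappa$ other values of $x$, and
each contributes at most $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\kappa=\lceil\ln k\rceil\le2\sqrt n$ and
$b=\lceil n^{\epsilon/2}\rceil$, and choose a prime $K\in[n,2n]$. For large
$n$, Theorem~\ref{thm:main} gives $f_K(b)\le b^{1/3}(\ln b)^C$. Let $h\ge0$
be the least integer with $\kappa^2b^h\ge n$. Then
$h\le\lceil2/\epsilon\rceil$ and $b^h\le bn/\kappa^2$. By
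(\ref{eq:random}), $f_k(\kappa^2)<2e\kappa$. Applying
Proposition~\ref{prop:product} $h$ times, we get
\[
f_k(n)\le f_k(\kappa^2b^h)\le b^{h/3}(\ln b)^{Ch}(2e\kappa+h\kappa b)
\le(2e+h)(\ln b)^{Ch}\,b^{4/3}(n\kappa)^{1/3}.
\]
For large $n$ this is at most $n^\epsilon(n\ln k)^{1/3}$.
\end{proof}

\end{document}
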